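\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Kobayashi hyperbolicity and canonical flag domains]{A direct proof of the characterization of canonical flag domains by Kobayashi hyperbolicity}
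\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a direct proof of a theorem of Seo: a complex manifold with a holomorphic bracket generating distribution, homogeneous under a linear semisimple group, is Kobayashi hyperbolic exactly when it is covered by a canonical flag domain with its superhorizontal distribution. We show that a maximal torus of the isotropy group has no zero weight on the distribution. The classification then follows from one trace inequality for $\mathfrak{sl}_2$. The argument also avoids a gap in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected complex manifold of positive dimension. A holomorphic subbundle $D\subset T_M$ is a \emph{holomorphic bracket generating distribution} (HBGD) if its local holomorphic sections and their iterated brackets span every tangent space. We call a map from a Riemann surface to $M$ \emph{horizontal} if it is holomorphic and tangent to $D$. Let $d_\Delta$ be the Poincar\'e distance of the unit disc $\Delta$.

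\begin{definition}[Seo \cite{Seo}]
For $p,q\in M$, set
$$
d_{M,D}(p,q)=\inf\sum_{k=1}^N d_\Delta(a_k,b_k),
$$
the infimum being over all chains of horizontal discs $f_1,\dots,f_N\colon\Delta\to M$ with $f_1(a_1)=p$, $f_k(b_k)=f_{k+1}(a_{k+1})$ and $f_N(b_N)=q$. The pair $(M,D)$ is \emph{Kobayashi hyperbolic} if $d_{M,D}$ is a distance.
\end{definition}

The model examples are flag domains, that is, open orbits of a connected real form $G$ in a flag manifold $G^\CC/P$. Suppose that the orbit $F=G/V$ of $eP$ is open and that $V$ is compact. Then $\fv$ contains a Cartan subalgebra $\ft$ of $\fg$. There is an element $Z\in i\ft$, on which each simple root takes the value $0$ or $1$, whose eigenspaces give a grading $\fg^\CC=\bigoplus_{k\in\mathbb Z}\fg_k$ with
\begin{equation}\label{grading}
\fp=\fg_{\le0},\qquad \fv^\CC=\fg_0,\qquad \overline{\fg_k}=\fg_{-k},\qquad \fg_1\text{ generates }\fg_{>0}.
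\end{equation}
The \emph{superhorizontal distribution} is the HBGD $H_F=G\times_V\fg_1$ (see \cite{BR}). The domain $F$ is \emph{canonical} if the Cartan involution $\theta$ fixing $\fv$ satisfies
\begin{equation}\label{parity}
\theta=(-1)^k\quad\text{on }\fg_k .
\end{equation}
This condition appears in \cite[(4.2)]{Seo}. It has to be read as part of the definition (Example \ref{ex parity}).

Nakajima \cite{Nakajima} showed that homogeneous Kobayashi hyperbolic manifolds are Siegel domains. Our purpose is to prove the following counterpart for distributions.

\begin{thm}[{Seo \cite[Theorem 1.4]{Seo}}]\label{main}
Let a linear semisimple Lie group $G$ act transitively, holomorphically and almost effectively on $M$, preserving a HBGD $D$. The following are equivalent.
\begin{enumerate}
\item $(M,D)$ is Kobayashi hyperbolic.
\item The universal covering of $M$ is a canonical flag domain $F$, and $D$ lifts to $H_F$.
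\end{enumerate}
\end{thm}

The idea for $(1)\Rightarrow(2)$ is as follows. A maximal torus of the isotropy group has no zero weight on $D$ (Proposition \ref{zero weight}). Hence every weight vector of $D$ generates, with its conjugate, a copy of $\mathfrak{sl}_2$. A trace inequality then puts all the weights of $D$ in an open half-space. Since $D$ is bracket generating, the same holds for the weights of $T_M$, so the complex isotropy algebra is parabolic.

The only earlier proof we know is that of \cite{Seo}. It rests on a list of properties of $d_{M,D}$ stated without proof and on theorems of van Dantzig--van der Waerden and Bochner--Montgomery. It then splits $\fg$ into simple factors, studies a normalizer and an orbit of the compact real form, shows that $\theta$ is inner, and quotes a uniqueness property of $H_F$. None of this is needed here. The only substantial step in our proof is Proposition \ref{zero weight}. It is longer than the lemma it replaces, \cite[Lemma 5.2]{Seo}, but the argument given for that lemma does not use hyperbolicity, and without hyperbolicity the lemma is false (Example \ref{ex gap}).

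Several ingredients are borrowed. Lemma \ref{bounds} adapts classical arguments of H.~Cartan and of Barth \cite{Barth}. Section \ref{converse} is the curvature estimate of Griffiths and Schmid \cite{GS}, carried out along a single disc. The condition $[x,\bar x]\ne0$ and the exclusion of compact directions are taken from \cite{Seo} (compare \cite{Nakajima}). The trace we use is Koszul's linear form \cite{Koszul}. The estimate at a puncture in Section \ref{proof zero weight} is of a kind familiar from period mappings \cite{Schmid}.

Section \ref{discs} collects elementary facts on horizontal discs. In Section \ref{converse} we prove $(2)\Rightarrow(1)$, and in Section \ref{direct} we prove $(1)\Rightarrow(2)$.

Throughout, $B$ is the Killing form of $\fg^\CC$ and a bar denotes conjugation with respect to $\fg$. The identity component of $G$ is still transitive, so we assume that $G$ is connected. We fix $o\in M$ and write $M=G/V$.

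\section{Horizontal discs in homogeneous manifolds}\label{discs}

\subsection{Invariant distributions}
The elements of $\fg^\CC$ define holomorphic vector fields on $M$ which preserve $D$. Let $\ev\colon\fg^\CC\to T_oM$ be the complex linear evaluation map, and put
$$
\fp=\ker\ev,\qquad \fd=\ev^{-1}(D_o).
$$
Then $\fp$ is a subalgebra, and
\begin{equation}\label{pd}
\fp+\bar\fp=\fg^\CC,\qquad \fp\cap\bar\fp=\fv^\CC,\qquad [\fp,\fd]\subset\fd,\qquad \fd\text{ generates }\fg^\CC.
\end{equation}
The first two relations follow from $T_oM=\fg/\fv$. The third holds because the complex flow of a field in $\fp$ fixes $o$ and preserves $D_o$. For the last, the subalgebra generated by $\fd\cap\fg$ defines an invariant integrable distribution containing $D$, so it is all of $\fg$.

Let $\gamma$ be a smooth map from a plane domain to $G$, and write $\gamma^{-1}d\gamma=\xi\,dz+\bar\xi\,d\bar z$. The differential of $\gamma\cdot o$, translated to $o$, is $\ev(\xi)\,dz+\ev(\bar\xi)\,d\bar z$. Hence
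\begin{equation}\label{criterion}
\gamma\cdot o\text{ is horizontal}\iff \xi\in\fd\text{ and }\bar\xi\in\fp .
\end{equation}

\subsection{Consequences of hyperbolicity}
We use Chow's theorem in the following form (\cite{Chow}, \cite[Chapter 2]{Montgomery}): \emph{if finitely many smooth vector fields are bracket generating near $p$, then for every $\epsilon>0$ the points reached from $p$ by following their flows, in either direction and for total time less than $\epsilon$, form a neighborhood of $p$.}

Apply this to the fields $X_k$ and $iX_k$, where $(X_k)$ is a local holomorphic frame of $D$. Near $p$ their trajectories lie in horizontal discs of a fixed radius, given by the complex flows. So flowing for a short time $t$ moves a point by $O(|t|)$ in $d_{M,D}$. Thus $d_{M,D}(p,q)\to0$ as $q\to p$. By the triangle inequality, $d_{M,D}$ is finite and continuous.

\begin{lem}\label{bounds}
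Suppose that $(M,D)$ is Kobayashi hyperbolic.
\begin{enumerate}
\item The vectors $f'(0)$, for horizontal discs $f$ with $f(0)=o$, form a bounded set. In particular, every horizontal map $\CC\to M$ is constant.
\item The group $\Ad V$ is relatively compact in $GL(\fg)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be a small coordinate ball centered at $o$, and let $\epsilon>0$ be the minimum of $d_{M,D}(o,\cdot)$ on $\partial U$. A connected set which contains $o$, and on which $d_{M,D}(o,\cdot)<\epsilon$, lies in $U$. So every $f$ as in (1) maps $\{d_\Delta(0,\cdot)<\epsilon\}$ into $U$, and Cauchy's estimate bounds $f'(0)$. The statement about $\CC$ follows by translating and rescaling.

Likewise all elements of $V$ map a fixed ball about $o$ into $U$, so their differentials are uniformly bounded near $o$. Hence there is a ball $U'$ about $o$ on which, for each $X\in\fg$, the fields $\Ad_vX=v_*X$, $v\in V$, are uniformly bounded. The supremum over $U'$ is a norm on $\fg$, because the action is almost effective. This proves (2).
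\end{proof}

\section{Canonical flag domains and negative curvature}\label{converse}

We prove $(2)\Rightarrow(1)$, using the notation of \eqref{grading} for $F$. By \eqref{parity}, the form $B(x,\bar x)$ is positive definite on $\fg_1$. Extend it to an invariant Hermitian metric on $F$.

Let $f\colon\Delta\to F$ be horizontal and choose a smooth lift $\gamma$ to the group. By \eqref{criterion}, $\xi=a+x$ with $a\in\fg_0$ and $x\in\fg_1$, and $u:=|f'|^2=B(x,\bar x)$. Put $\nabla=\partial_z+\ad a$, $\bar\nabla=\partial_{\bar z}+\ad\bar a$ and $h=[x,\bar x]\in i\fv$. The parts of degree $1$ and $0$ of the Maurer--Cartan equation $\partial_z\bar\xi-\partial_{\bar z}\xi+[\xi,\bar\xi]=0$ give
$$
\bar\nabla x=0,\qquad [\bar\nabla,\nabla]=\ad h .
$$
Therefore $u_z=B(\nabla x,\bar x)$ and $u_{z\bar z}=|\nabla x|^2+B(h,h)$. Now $B$ is positive definite on $i\fv$, and $B(Z,h)=u$. Two applications of the Cauchy--Schwarz inequality yield
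$$
(\log u)_{z\bar z}\ge \frac{B(h,h)}{u}\ge\frac uc\quad\text{wherever }u>0,\qquad c=B(Z,Z).
$$
By Ahlfors' lemma \cite{Ahlfors}, this inequality implies $u\le 2c/(1-|z|^2)^2$. So all horizontal discs in $F$ are Lipschitz for $d_\Delta$, with the same constant $C$.

Let $\pi\colon F\to M$ be the covering and let $\pi(\tilde p)=p\ne q$. Chains of horizontal discs lift to $F$, so
$$
C\,d_{M,D}(p,q)\ge\operatorname{dist}\bigl(\tilde p,\pi^{-1}(q)\bigr)>0 .
$$
Thus $(M,D)$ is Kobayashi hyperbolic. \qed

\section{Homogeneous manifolds with hyperbolic distributions}\label{direct}

\subsection{The Lie algebra data}
From now on $(M,D)$ is Kobayashi hyperbolic. By Lemma \ref{bounds}(2), $B$ is negative definite on $\fv$. Hence $\fg=\fv\oplus\fm$ with $\fm=\fv^\perp\cong T_oM$. Let $j$ be the complex structure of $\fm$; it commutes with $\ad\fv$. Then
$$
\fp=\fv^\CC\oplus\{y+ijy:y\in\fm\},\qquad \fd=\fp\oplus E,\qquad E:=\{y-ijy:y\in\fm\cap\fd\}.
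$$

Let $\langle E\rangle$ be the subalgebra generated by $E$. By \eqref{pd}, the space $\fp+\langle E\rangle$ is stable under $\ad E$, hence under $\ad\langle E\rangle$. So it is a subalgebra containing $\fd$, and
\begin{equation}\label{generate}
\fg^\CC=\fp+\langle E\rangle .
\end{equation}
We also have
\begin{equation}\label{nonzero}
0\ne i[x,\bar x]\in\fg\cap\fd\qquad\text{for }0\ne x\in E.
\end{equation}
Indeed, $i[x,\bar x]$ is real and lies in $[\fd,\fp]\subset\fd$. If it were zero, then $z\mapsto\exp(zx+\bar z\bar x)\cdot o$ would be a non-constant horizontal map on $\CC$, by \eqref{criterion}.

Let $\ft$ be a maximal abelian subalgebra of $\fv$, a priori possibly zero, and let $\fm^\ft$ be its centralizer in $\fm$. The following is proved in Section \ref{proof zero weight}.

\begin{prop}\label{zero weight}
$\fm^\ft\cap\fd=0$.
\end{prop}

\subsection{Proof of Theorem \ref{main}}
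It remains to prove $(1)\Rightarrow(2)$. The weights of $\ft$ in $\fg^\CC$ are real on $i\ft$, where $B$ is positive definite. For a weight $\alpha$, let $h_\alpha\in i\ft$ be its dual with respect to $B$. Put $W=\fg^\CC/\fp$ and define $\rho\in i\ft$ by
$$
B(\rho,h)=\tr_W(\ad h),\qquad h\in i\ft .
$$

\begin{lem}\label{positive}
If $0\ne x\in E$ has weight $\alpha$, then $B(x,\bar x)>0$ and $\alpha(\rho)>0$.
\end{lem}

\begin{proof}
The vector $\bar x$ has weight $-\alpha$, so $i[x,\bar x]$ lies in the centralizer $\ft\oplus\fm^\ft$ of $\ft$. By \eqref{nonzero} and Proposition \ref{zero weight}, it is a non-zero element of $\ft$. Pairing with $\ft$ gives
$$
[x,\bar x]=B(x,\bar x)\,h_\alpha\ne0 .
$$
Thus $x,h_\alpha,\bar x$ span a copy of $\mathfrak{sl}_2(\CC)$. If $B(x,\bar x)<0$, its real points form $\mathfrak{su}(2)$, and the orbit of $o$ under $SU(2)$ is a horizontal rational curve. This contradicts Lemma \ref{bounds}(1).

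Let $h=2h_\alpha/\alpha(h_\alpha)$, and let $W_k$ be the $k$-eigenspace of $h$ in $W$. For $k>0$, the operator $(\ad\bar x)^k$ maps the $k$-eigenspace of $h$ in $\fg^\CC$ onto the $(-k)$-eigenspace. Since $h,\bar x\in\fp$, it induces a surjection $W_k\to W_{-k}$. For $k=2$ the kernel contains the non-zero class of $x$. Hence
$$
B(\rho,h)=\sum_{k>0}k\,(\dim W_k-\dim W_{-k})>0,
$$
that is, $\alpha(\rho)>0$.
\end{proof}

By the lemma and \eqref{generate}, all eigenvalues of $\rho$ on $W$ are positive. So $\fp$ contains every eigenspace of $\ad\rho$ with eigenvalue $\le0$, and is therefore parabolic. The centralizer of $\rho$ is stable under conjugation, so it lies in $\fp\cap\bar\fp=\fv^\CC$. Hence $\ft$ is a Cartan subalgebra of $\fg$. Conjugation sends each root to its negative, so the standard grading attached to $\ft^\CC\subset\fp$ satisfies \eqref{grading}.

The space $E=\fd\cap\fg_{>0}$ is a sum of root spaces. It generates $\fg_{>0}$ by \eqref{generate}, so it contains $\fg_1$. By Lemma \ref{bounds}(2) there is a Cartan involution $\theta$ fixing $\fv$. It acts by $\pm1$ on each root space, and by $-1$ on $E$ because of Lemma \ref{positive}. Since $\fg_1$ generates $\fg_{>0}$, this gives \eqref{parity}.

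Next let $x\in E\cap\fg_k$ with $k\ge2$. The space $[\fg_{-1},x]$ lies in $E$ and is fixed by $\theta$, so it is zero. Then $x$ commutes with all of $\fg_{<0}$, in particular with $\bar x$, and $x=0$ by \eqref{nonzero}. Hence $E=\fg_1$.

Finally, $g\cdot o\mapsto\Ad_g\fp$ is an equivariant map from $M$ to the flag manifold of conjugates of $\fp$. Its differential at $o$ is the identity of $\fg^\CC/\fp$. So it is a holomorphic covering of an open orbit $F$. Open orbits in flag manifolds are simply connected \cite[Theorem 5.4]{Wolf}, and so $M\cong F$. The group $V$ is compact by Lemma \ref{bounds}(2), since $G$ has finite center. Thus $F$ is canonical by \eqref{parity}, and $D=H_F$ because $E=\fg_1$. \qed

\subsection{Proof of Proposition \ref{zero weight}}\label{proof zero weight}
Suppose that $\fm^\ft\cap\fd\ne0$. The centralizer $\ft\oplus\fm^\ft$ is reductive, and $\fm^\ft$ is an ideal in it, being the orthogonal complement of $\ft$. So there is a reductive $j$-invariant subalgebra $\fl\subset\fm$ with $\fl\cap\fd\ne0$. Choose one of least dimension, and put
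$$
\fa=\fp\cap\fl^\CC,\qquad E'=E\cap\fl^\CC .
$$
Then $\fl^\CC=\fa\oplus\bar\fa$ and $(\fl\cap\fd)^\CC=E'\oplus\overline{E'}\ne0$.

Let $L$ and $L^\CC$ be the simply connected groups with Lie algebras $\fl$ and $\fl^\CC$. We suppress the homomorphisms $L\to G$ and $L\to L^\CC$ from the notation. We regard $L^\CC$ as an algebraic group, the product of a semisimple group and a vector group. Let $A\subset L^\CC$ be the connected Lie subgroup with Lie algebra $\fa$. Let $Q\subset L^\CC$ be the identity component of the common stabilizer of $\fa$ and $\fd\cap\fl^\CC$. This is an algebraic group containing $A$.

We shall show that $LA$ fills $L^\CC$ up to real codimension two, and that this contradicts hyperbolicity.

\medskip
\noindent\emph{Step 1. Every algebraic character of $Q\cap\bar Q$ has finite order.}

The Lie algebra of $Q\cap\bar Q$ is spanned by $\fl\cap\operatorname{Lie}Q$, which is closed under Jordan decomposition. The differential of a character vanishes on nilpotent elements. So it suffices to exclude a semisimple element $s\ne0$ in $\fl\cap\operatorname{Lie}Q$.

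For such an $s$, the map $\ad s$ commutes with $j$ on $\fl$ and preserves $E'$. Choose an eigenvector $x\in E'$ whose eigenvalue $\lambda$ has $|\re\lambda|$ maximal. By \eqref{nonzero}, $i[x,\bar x]\in\fl\cap\fd$ is an eigenvector with eigenvalue $2\re\lambda$. By maximality, $\re\lambda=0$. So the centralizer of $s$ in $\fl$ meets $\fd$ non-trivially. It is reductive and $j$-invariant. It is also proper, since the center of $\fl^\CC$ belongs to the vector group. This contradicts the choice of $\fl$.

\medskip
\noindent\emph{Step 2. The real algebraic set $\Sigma=\{g\in L^\CC:\fl\cap\Ad_g\fa\ne0\}$ has real codimension at least two.}

Consider the Zariski open set
$$
\Omega=\{g\in L^\CC:\bar\fa\cap\Ad_g\fa=0\}.
$$
It is connected and is a union of double cosets $\bar QgQ$. Each of these is open, because $\bar\fa+\Ad_g\fa=\fl^\CC$. Hence $\Omega=\bar QQ$. It is preserved by the involution $g^*=\bar g^{-1}$. Let $\Lambda$ be the multiplicative group of nowhere vanishing regular functions $\phi$ on $\Omega$ with $\phi(e)=1$. We compute in two ways the trace on $\Lambda\otimes\mathbb Q$ of the involution $\phi^*(g)=\overline{\phi(g^*)}$.

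Recall that \emph{the coordinate ring of a simply connected complex semisimple group is factorial} \cite{FI,Popov} \emph{and its units are constant} \cite{Rosenlicht}. The same is then true for $L^\CC$. So the normalized equations of the irreducible hypersurfaces in $L^\CC\setminus\Omega$ form a basis of $\Lambda$. The involution permutes this basis. Its trace is therefore the number of these hypersurfaces which are $*$-invariant.

On the other hand, the connected group $\bar Q\times Q$ preserves each of these hypersurfaces, so it multiplies each equation by constants. Thus every $\phi\in\Lambda$ has the form
$$
\phi(q_1q_2)=\chi_1(q_1)\chi_2(q_2),\qquad (\chi_1,\chi_2)\in X(\bar Q)\oplus X(Q),
$$
where $X$ denotes the group of algebraic characters. Conversely, by Step 1, some power of any pair $(\chi_1,\chi_2)$ is trivial on $Q\cap\bar Q$, and so defines an element of $\Lambda$. Hence
$$
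\Lambda\otimes\mathbb Q=\bigl(X(\bar Q)\otimes\mathbb Q\bigr)\oplus\bigl(X(Q)\otimes\mathbb Q\bigr).
$$
The involution exchanges the two summands, so its trace is zero.

It follows that $Y\cap Y^*$ has complex codimension at least two for every irreducible component $Y$ of $L^\CC\setminus\Omega$. Let $Y_0$ be the union of these intersections. Now $g\in\Sigma$ if and only if $g^*g\notin\Omega$. Since $g^*g$ is fixed by $*$, this means that $g^*g\in Y_0$. So $g\mapsto(g^*,g)$ identifies $\Sigma$ with the real points of the variety $\{(g_1,g_2):g_1g_2\in Y_0\}$, for the real structure $(g_1,g_2)\mapsto(g_2^*,g_1^*)$. The complex dimension of this variety is at most $2\dim_\CC L^\CC-2$, and hence so is the real dimension of $\Sigma$.

\medskip
\noindent\emph{Step 3. The contradiction.}

By Step 2, $L^\CC\setminus\Sigma$ is connected. It is a union of double cosets $LgA$, which are open because $\fl\oplus\Ad_g\fa=\fl^\CC$. So it equals $LA$. The product map $L\times A\to L^\CC\setminus\Sigma$ is a covering, since the corresponding action of $L\times A$ has discrete stabilizers.

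Fix $0\ne x\in E'$. The set $\Sigma$ is a finite union of submanifolds of real codimension at least two. By Sard's theorem there is $g\in L^\CC$ such that the complex curve $t\mapsto g\exp(tx)$ is transverse to all of them. Then the closed set
$$
S=\{t\in\CC:g\exp(tx)\in\Sigma\}
$$
is countable. Let $t(w)$ be a non-constant holomorphic function on a simply connected domain, with values in $\CC\setminus S$. By lifting we can write $g\exp(t(w)x)=\gamma(w)a(w)$ with smooth maps $\gamma$ to $L$ and $a$ to $A$. Then
$$
\gamma^{-1}d\gamma=t'(w)\Ad_ax\,dw-da\,a^{-1}.
$$
Here $\Ad_ax\in\fd\setminus\fp$, and $da\,a^{-1}$ has values in $\fp$. By \eqref{criterion}, the map $f=\gamma\cdot o$ is horizontal and non-constant.

If $S$ is empty, the choice $t(w)=w$ contradicts Lemma \ref{bounds}(1). Otherwise $S$ has an isolated point $t_0$, and we take $t(w)=t_0+\epsilon e^{-w}$ on $\{\re w>0\}$, with $\epsilon>0$ small. For real $w\ge1$, apply Lemma \ref{bounds}(1) to the disc $z\mapsto\gamma(w)^{-1}f(w+wz)$. Since $\ev$ is injective on $\fl$, we obtain $|\gamma^{-1}\gamma'(w)|=O(1/w)$ along the real axis. By Gronwall's inequality there is an $N$ such that, on $\fl^\CC$,
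$$
\|\Ad_{\gamma(w)}^{\pm1}\|=O(w^N)\qquad(w\to+\infty).
$$
Since $t_0\in S$, there is a vector $0\ne y\in\fl\cap\Ad_{g\exp(t_0x)}\fa$. Its distance from $\Ad_{g\exp(t(w)x)}\fa=\Ad_{\gamma(w)}\fa$ is $O(e^{-w})$. So $\Ad_{\gamma(w)}^{-1}y\in\fl$ is at distance $O(w^Ne^{-w})$ from $\fa$. As $\fl\cap\fa=0$, its norm is also $O(w^Ne^{-w})$. Hence $|y|=O(w^{2N}e^{-w})\to0$, a contradiction. \qed

\subsection{Two examples}
These are not used in the proof. They justify two statements made in the introduction.

\begin{example}\label{ex parity}
The flags $(p,\ell)$ in $\PP^2$ with $p$ in the unit ball form a flag domain of $SU(2,1)$ whose isotropy group is a compact maximal torus. Fixing $p$ gives a rational curve tangent to $G\times_V\fg_1$. So \eqref{parity} cannot be omitted from the definition of a canonical flag domain.
\end{example}

\begin{example}\label{ex gap}
In our notation, \cite[Lemma 5.2]{Seo} asserts that $\theta\fp=\fp$. This does not follow from compactness of $V$ alone. Let $M$ be the set of $(p,q)\in\PP^2\times\PP^2$ such that $p,q,\bar p,\bar q$ are in general position, and let $D=T_M$. The unique projective transformation between two such quadruples is real, so $SL(3,\RR)\cong PGL(3,\RR)$ acts simply transitively on $M$. (For the left-invariant complex structures on this group see \cite{Sasaki}, and also \cite{FGM}.)

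If $\theta\fp=\fp$ for some Cartan involution $\theta$, then the corresponding compact form satisfies $\mathfrak{su}(3)\cap\fp\subset\fp\cap\theta\bar\fp=\fp\cap\bar\fp=0$. So $SU(3)$ has an open orbit in $\PP^2\times\PP^2$. This is impossible, since it preserves the Fubini--Study distance from $p$ to $q$.
\end{example}

\end{document}
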